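# Collective Superradiance Transition in Graphene with Passive Sinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the superradiance transition of a whole graphene sample whose sublattice A is coupled to a continuum by an arbitrary passive sink. Sublattice B has a uniform escape rate $\Gamma_2$. If different wave vectors decay independently, the smallest resonance half-width of a large sheet cannot exceed $\Gamma_2/2$ in the limit. We prove that for every $\Gamma_2>0$ its maximum over all passive sinks tends instead to $\Gamma_2/2+1.381J$, where $J$ is the hopping energy. At the maximum all resonances coalesce. For flakes, the underlying determinant bound is reached for every $\Gamma_2>0$ if and only if the Kekulé entropy has its bulk value. For a family of semiconducting nanotubes it is reached even at $\Gamma_2=0$.

## I. Introduction

Superradiance, the coherent enhancement of decay found by Dicke [1], is a general property of quantum systems coupled to a continuum. In the effective non-Hermitian Hamiltonian approach [2], a growing coupling first broadens all resonances. It then concentrates the width in a few of them and leaves the others long-lived. The superradiance transition (ST) can be located at the maximum of the smallest half-width.

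Nesterov, Aceves de la Cruz, Luchnikov and Berman [3] analyzed the ST in graphene at one wave vector, with one sink for each sublattice. For zero effective mass they found it at the exceptional point (EP) of the resulting two-level Hamiltonian. A sample, however, contains all wave vectors, and its slowest resonance lies near a Dirac point. This raises the question of how large the smallest width can be made by sinks that mix wave vectors.

The same problem arises for $N$ damped oscillators. There the slowest decay rate cannot exceed the geometric mean of the frequencies, a bound studied by Freitas and Lancaster [4]. The difficulty is to reach it without gain. For $N=2$, Arnold, Gendelman and Zharnitsky [5] showed that the optimal damping matrix is positive definite only when the frequency ratio is below $3+\sqrt8$, and they left larger $N$ open. Wiersig [6] constructs passive EPs of every order, but chooses the Hermitian part of the Hamiltonian together with the loss. In graphene the hopping is prescribed, and the frequency ratio diverges with the sample size.

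In this paper we give a condition on the density of states under which passive sinks reach the bound exactly in large systems, and we prove that graphene satisfies it. To our knowledge both results are new. All results are analytical.

## II. Description of the model

Let each sublattice have $N$ sites, and let $T$ be the real, invertible hopping matrix between them. With $\hbar=1$, the effective Hamiltonian is

$$
\tilde{\mathcal H}=\begin{pmatrix}\Delta-iW&T\\ T^{\mathsf T}&-i\Gamma_2/2\end{pmatrix},\qquad \Gamma_2\ge0. \tag{1}
$$

The Hermitian matrices $\Delta$ and $W$ describe the level shifts and the sink on sublattice A. The sink is *passive* if $W\ge0$. Every such $W$ can be written as a sum over decay channels, as in [2]. The model of [3] is the case $N=1$, with $W=\Gamma_1/2$, $\Delta=\varepsilon$ and $|T|=|V|/2$.

The eigenvalues $\tilde E_\alpha$ have half-widths $\Upsilon_\alpha=-\operatorname{Im}\tilde E_\alpha$, and the smallest half-width is $\Upsilon_{\min}$. The singular values $\sigma_k$ of $T$ are the positive energies of the closed sample. We set

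$$
K=TT^{\mathsf T},\qquad g=(\sigma_1\cdots\sigma_N)^{1/N}=|\det T|^{1/N}.
$$

For a matrix $R$, we write $\operatorname{Re}R=(R+R^\dagger)/2$, and $\|R\|$ is the operator norm.

## III. Superradiance transition

Put $\tilde E=-i\Gamma_2/2-iw$ and $D=W-\Gamma_2/2+i\Delta$. Eliminating sublattice B gives

$$
\det(w^2-wD+K)=\prod_{\alpha=1}^{2N}(w-w_\alpha),\qquad \Upsilon_\alpha=\Gamma_2/2+\operatorname{Re}w_\alpha. \tag{2}
$$

Since $\prod_\alpha w_\alpha=g^{2N}$, we recover the bound of [4,5]:

$$
\Upsilon_{\min}\le\Gamma_2/2+g. \tag{3}
$$

Equality holds exactly when every $w_\alpha=g$. This is an EP, because $\tilde{\mathcal H}$ then has one eigenvalue and is not a scalar matrix. We call a sample *saturable* if some passive sink gives equality. For $N=1$ this happens at the EP of [3], $\Gamma_1-\Gamma_2=2|V|$.

Passivity is a real restriction. The Ostrowski–Taussky inequality states that $|\det A|\ge\det\operatorname{Re}A$ when $\operatorname{Re}A>0$ [7]. Applying it to (2) at $w=-y$ shows that a saturable sample must satisfy

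$$
\det(K+y^2-y\Gamma_2/2)^{1/2N}\le g+y\qquad\text{for all }y>\Gamma_2/2. \tag{4}
$$

**Theorem 1.** *Consider samples with $N\to\infty$ whose singular values have a continuous limiting distribution function $F$. Suppose that $0<F<1$ precisely on a bounded interval $(\sigma_-,\sigma_+)$, and that $\sigma_{\min}\to\sigma_-\ge0$ and $\sigma_{\max}\to\sigma_+$. Assume that*

$$
\frac1\sigma\tan\frac{\pi F(\sigma)}2\quad\text{is nondecreasing on }(\sigma_-,\sigma_+), \tag{5}
$$

*and put $g_\infty=\exp\int\ln\sigma\,dF$.*

*(a) If $g\to g_\infty$, then for each $\Gamma_2>0$ all sufficiently large samples are saturable. One can take $\Delta=0$ and $W$ real symmetric, with $\|W\|\le2\sigma_{\max}+\Gamma_2/2$.*

*(b) If $\sigma_->0$, then $g\to g_\infty$, and (a) also holds for $\Gamma_2=0$.*

*(c) Always $\limsup g\le g_\infty$. If $0<\Gamma_2<g_\infty-\liminf g$, then infinitely many of the samples are not saturable.*

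Part (c) is immediate. For $c>0$, the quantity $\det(K+c)^{1/2N}$ is at least $g$. It tends to $\exp\frac12\int\ln(\sigma^2+c)\,dF$, which decreases to $g_\infty$ as $c\to0$. This gives $\limsup g\le g_\infty$. Equation (4) with $y=\Gamma_2$ gives $g\ge g_\infty-\Gamma_2-o(1)$ for saturable samples.

Some condition like (5) is necessary. Suppose that $g_\infty>0$ and that large samples are saturable for every $\Gamma_2>0$. Letting $N\to\infty$ and then $\Gamma_2\to0$ in (4), we find

$$
\tfrac12\int\ln(1+y^2/\sigma^2)\,dF\le\ln(1+y/g_\infty).
$$

This forces $F(y)=O(y)$. It is an equality for $F=(2/\pi)\arctan(\sigma/g_\infty)$, the distribution for which the function in (5) is constant.

The rest of this section proves (a) and (b).

### A. Reduction to a matrix problem

We shall find a constant $\kappa\ge0$, positive when $\sigma_->0$, with the following property.

> $(*)$ If $g\to g_\infty$, then for each $\xi>0$ and all large $N$ there is a real matrix $R$ with singular values $\sigma_k$, with $g$ as its only eigenvalue, and with $\operatorname{Re}R\ge\kappa-\xi$.

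An orthogonal change of basis then makes $R^{\mathsf T}R=K$. Choose

$$
\Delta=0,\qquad W=R+R^{\mathsf T}+\Gamma_2/2. \tag{6}
$$

The pencil in (2) takes the standard factorized form $(w-R^{\mathsf T})(w-R)$, so its determinant is $(w-g)^{2N}$. The sink is passive if $\xi\le\kappa+\Gamma_2/4$, and its norm is bounded as claimed. When $\sigma_->0$, the convergence $g\to g_\infty$ follows from that of the distributions. Thus $(*)$ implies (a) and (b).

Without the bound on $\operatorname{Re}R$, such a matrix is provided by the Weyl–Horn theorem, or the geometric mean decomposition [8]. The task is to control its real part.

### B. The phase associated with the density of states

By (5), $F$ is strictly increasing, so $Q=F^{-1}$ is continuous on $[0,1]$. On the circle $-\pi<\theta\le\pi$ define

$$
u(\theta)=\ln Q(|\theta|/\pi),
$$

and let $\tilde u$ be its conjugate function. Conjugating a quantile function is the idea of Gross's conformal Skorokhod embedding [9].

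Write $u=f(x)$ with $x=\ln\tan(|\theta|/2)$. Condition (5) says that $0\le f'\le1$. In particular $u\in L^2$, and its mean is $\ln g_\infty$.

The indicator of the arc $|\theta|<s$ has the conjugate function

$$
\frac1\pi\ln\left|\frac{\sin\frac12(\theta+s)}{\sin\frac12(\theta-s)}\right|=\frac1\pi\ln\coth\frac{|x-x'|}2,\qquad 0<\theta<\pi,
$$

where $x'=\ln\tan(s/2)$. Up to a constant, $u$ is a superposition of these indicators with weight $-f'(x')\,dx'$. The superposition converges in $L^2$ if we subtract 1 from the indicators with $x'>0$. We obtain Bode's gain–phase relation [10],

$$
|\tilde u|=\frac1\pi\int f'(x')\ln\coth\frac{|x-x'|}{2}\,dx'.
$$

We have $0\le f'\le1$ and $\int f'=\Lambda:=\ln(\sigma_+/\sigma_-)\le\infty$, and the kernel decreases with $|x-x'|$. Therefore

$$
|\tilde u|\le\beta:=\frac2\pi\int_0^{\Lambda/2}\ln\coth\frac x2\,dx\le\frac\pi2. \tag{7}
$$

The last inequality is strict if $\sigma_->0$. We take $\kappa=\sigma_-\cos\beta$.

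### C. Merging nearby eigenvalues

The following is a version of the decomposition of [8] in which the size of the rotation is controlled independently of the dimension.

**Lemma 1.** *Let $R$ be a real matrix with positive eigenvalues, whose logarithms lie in an interval of length $\delta$. There is an orthogonal $Z$ with $\|Z-1\|\le\delta$ such that every eigenvalue of $ZR$ equals the geometric mean of those of $R$.*

*Proof.* Let the eigenvalues be $d_1\le\dots\le d_m$. Bring $R$ to real triangular form with diagonal $d_1,d_m,d_2,d_{m-1},\dots$ Consider one of the consecutive $2\times2$ diagonal blocks, with diagonal $d,d'$ and off-diagonal entry $b$.

Multiplication on the left by a rotation through $\vartheta$ preserves the determinant of the block and changes its trace to $(d+d')\cos\vartheta+b\sin\vartheta$. Rotate in the direction for which $b\sin\vartheta\le0$. The trace reaches $2\sqrt{dd'}$ at an angle

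$$
|\vartheta|\le\arccos\frac{2\sqrt{dd'}}{d+d'}\le\frac12\left|\ln\frac d{d'}\right|\le\frac\delta2 .
$$

Doing this in every block gives an orthogonal $Z_1$ with $\|Z_1-1\|\le\delta/2$. The product $Z_1R$ is block triangular, with eigenvalues $\sqrt{d_id_{m+1-i}}$.

The logarithms of two of these differ by half the sum of two numbers of opposite sign, each of modulus at most $\delta$. Hence the spread is now at most $\delta/2$. Iterating gives $\|Z_l-1\|\le2^{-l}\delta$, and $Z=\lim Z_l\cdots Z_1$ has the required properties. ∎

Apply Lemma 1 to a positive diagonal matrix $\Omega$ with entries in $[x_-,x_+]$ and geometric mean $s$. Triangularizing $Z\Omega$ gives a matrix $s+M$ with the same singular values as $\Omega$, where $M$ is strictly upper triangular. Moreover,

$$
\|M\|\le x_+\min\{2,\ln(x_+/x_-)\}+(x_+-x_-)\le5(x_+-x_-). \tag{8}
$$

The last step follows by treating $x_+\ge2x_-$ and $x_+<2x_-$ separately. The estimate does not deteriorate as $x_-\to0$, which lets us treat the Dirac points.

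### D. A triangular block with prescribed singular values

Fix $h>0$ and let $U(\theta)$ be the average of $u$ over $[\theta-h,\theta+h]$. The function $U$ is even and has mean $\ln g_\infty$. It is Hölder continuous with exponent $1/2$, because $u\in L^2$. It also satisfies $e^U\ge\sigma_-$ and $|\tilde U|\le\beta$. Put $\theta_j=2\pi j/n$.

The next lemma uses triangular Toeplitz matrices, as Dykema, Fang and Skripka [11] did for the additive problem of prescribing the real part of a nilpotent matrix.

**Lemma 2.** *Suppose that $|\ln s_j-U(\theta_j)|\le1/n$ for $j=0,\dots,n-1$. There is a real triangular matrix $R_1$ with singular values $s_j$, with eigenvalues $g_\infty(1+o(1))$, and with $\operatorname{Re}R_1\ge\kappa-o(1)$. The errors vanish as $n\to\infty$, uniformly in the $s_j$.*

*Proof.* By Privalov's theorem [12], $\phi=e^{U+i\tilde U}$ is Hölder continuous with exponent $1/2$. It extends analytically to the unit disk, without zeros and with real Taylor coefficients. It satisfies $\phi(0)=g_\infty$ and $\operatorname{Re}\phi\ge\kappa$.

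Let $\phi_m$ be its Fejér mean of degree $m=\lfloor n^{1/4}\rfloor$. Fejér averaging preserves the value at zero, the bound on the real part and the Hölder bound. Also $\|\phi_m-\phi\|_\infty=O(m^{-1/2})$ [12], so $\phi_m$ has no zeros in the closed disk for large $n$.

Let $S$ be the $n\times n$ nilpotent upper shift and put $R_0=\phi_m(S)$. This matrix is upper triangular with diagonal $g_\infty$. The matrices $R_0$ and $R_0^{-1}$ are Toeplitz sections with symbols $\phi_m$ and $1/\phi_m$. Hence $\operatorname{Re}R_0\ge\kappa$, and the singular values $\tau_i$ of $R_0$ lie between the minimum and maximum of $|\phi_m|$ on the circle.

The matrix $R_0$ differs in at most $m$ rows from a circulant with singular values $|\phi_m(e^{i\theta_j})|$. When sorted, these values have gaps $O(n^{-1/2})$, and they approach the extremes of $|\phi_m|$ to the same accuracy. Interlacing under perturbations of rank $m$ [7] therefore gives, with both lists sorted,

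$$
|\ln(s_i/\tau_i)|=O(mn^{-1/2}+m^{-1/2})=O(n^{-1/8}).
$$

So there is a symmetric $X$, with $\|X\|=O(n^{-1/8})$, such that $e^XR_0$ has singular values exactly $s_i$.

It remains to restore the triangular form. Write $e^{\lambda X}=O_\lambda C_\lambda$, with $O_\lambda$ orthogonal and $C_\lambda$ upper triangular with positive diagonal. Differentiating $C_\lambda^{\mathsf T}C_\lambda=e^{2\lambda X}$ shows that the upper triangular matrix $Y=C_\lambda'C_\lambda^{-1}$ satisfies

$$
Y+Y^{\mathsf T}=2O_\lambda^{\mathsf T}XO_\lambda .
$$

By repeated bisection, the strictly upper part of a matrix is a sum of $\lceil\log_2n\rceil$ direct sums of its submatrices. Thus $\|Y\|\le(1+2\lceil\log_2n\rceil)\|X\|\to0$, and Gronwall's inequality gives $\|C_1-1\|\to0$. The matrix $R_1=C_1R_0$ has all the stated properties. ∎

### E. Construction for the whole sample

We now prove $(*)$. Given $\xi>0$, put $\delta=\xi/(4\sigma_+)$ and fix the parameters in the following order.

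1. Choose $h=2\pi/n_0$, with $n_0\ge2$ an integer, so that $Q(|\theta|/\pi)$ varies by at most $\xi/40$ on arcs of length $2h$.
2. Choose $n=pn_0$ so large that Lemma 2 gives $\operatorname{Re}R_1\ge\kappa-\xi/4$, with eigenvalues in $I=[g_\infty e^{-\delta/2},g_\infty e^{\delta/2}]$.
3. Let $N\to\infty$.

**Grouping the levels.** Set aside fewer than $2pn$ singular values, those nearest to $g_\infty$, so that the number remaining is $nq$ with $q$ divisible by $2p$. For large $N$ the values set aside lie in $I$.

Divide the circle into $nq$ equal arcs. Place the remaining values on them in increasing order from $\theta=0$ to $\theta=\pi$, alternating between the two semicircles. This defines a step function $v$, which converges uniformly to $Q(|\theta|/\pi)$. The functions $\ln v$ are bounded above, and their means converge to the mean of $u$ because $g\to g_\infty$. Scheffé's lemma gives $\ln v\to u$ in $L^1$.

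Each cell $[\theta_k,\theta_{k+1})$ contains $q$ arcs, numbered $i=0,\dots,q-1$. Assign arc $i$ of cell $k$ to the group

$$
j=k+p-(i\bmod2p)\pmod n .
$$

Group $j$ has exactly $q$ members, namely every $2p$-th arc in $[\theta_j-h,\theta_j+h]$. Its indicator converges weak-$*$ in $L^\infty$ to $1/(2p)$ times the indicator of that interval. The geometric mean $s_j$ of the group therefore satisfies $\ln s_j\to U(\theta_j)$.

For large $N$, Lemma 2 applies to the $s_j$, and the values in each group differ by at most $\xi/20$. By (8), the values in group $j$ are the singular values of a $q\times q$ matrix $s_j+M_j$. Here $M_j$ is strictly upper triangular and $\|M_j\|\le\xi/4$.

**Coupling the groups.** After an orthogonal similarity, the matrix of Lemma 2 has the form $R_1=O\operatorname{diag}(s_j)$ with $O$ orthogonal. On $\mathbb R^n\otimes\mathbb R^q$, define

$$
R_2=(O\otimes1)\bigoplus_j(s_j+M_j)=R_1\otimes1+\sum_j(Oe_je_j^{\mathsf T})\otimes M_j. \tag{9}
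$$

The first expression shows that $R_2$ has exactly the required singular values. In the second, the sum is strictly upper triangular with respect to the factor $\mathbb R^q$, and its norm is at most $\xi/4$. Hence $R_2$ has the eigenvalues of $R_1$, and $\operatorname{Re}R_2\ge\kappa-\xi/2$.

**Exact coalescence.** Append the values set aside as $1\times1$ blocks. Each exceeds $\kappa-\xi/2$ for large $N$, because $\sigma_{\min}\to\sigma_-\ge\kappa$. The resulting $N\times N$ matrix has the singular values of $T$, and all its eigenvalues lie in $I$.

Lemma 1 makes the eigenvalues equal without changing the singular values. Their common value must be $g$. This last step lowers the real part by at most $\delta\sigma_{\max}\le\xi/2$. This proves $(*)$ and Theorem 1. ∎

## IV. Sheets, flakes and nanotubes

Let $J$ be the modulus of the nearest-neighbor hopping, and put

$$
g_*=J\exp\left(\frac1\pi\int_0^{2\pi/3}\ln\Big(2\cos\frac k2\Big)dk\right)=1.381\ldots J. \tag{10}
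$$

The exponent is the dimer, or Kekulé, entropy per cell of the honeycomb lattice [13].

**Theorem 2.**

*(a) Consider periodic sheets of $L_1\times L_2$ cells, with $3\nmid L_1$ and $L_2\ge L_1\to\infty$. For each $\Gamma_2>0$, all sufficiently large sheets are saturable, and*

$$
\max_{W\ge0,\ \Delta}\Upsilon_{\min}=\frac{\Gamma_2}2+g\;\longrightarrow\;\frac{\Gamma_2}2+g_*. \tag{11}
$$

*(b) Consider growing flakes with $\det T\ne0$ and a vanishing fraction of boundary atoms. They are eventually saturable for every $\Gamma_2>0$ if and only if $g\to g_*$.*

*(c) Fix $L_1\ge13$ coprime to 6, and consider the zigzag nanotube of circumference $L_1$, closed periodically at length $L_2$. For each $\Gamma_2\ge0$, including $\Gamma_2=0$, it is saturable for all sufficiently large $L_2$. As $L_2\to\infty$,*

$$
g\to J\prod_{j=0}^{L_1-1}\max\{1,2|\cos(\pi j/L_1)|\}^{1/L_1}.
$$

*Proof.* Set $J=1$. The singular values of a periodic sample are $|1+e^{ik_1}+e^{ik_2}|$. At fixed $k_1$, put $a=2|\cos(k_1/2)|$. As $L_2\to\infty$, these values fill the subband

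$$
\sigma^2=1+a^2-2a\cos k,\qquad k\text{ uniform on }[0,\pi].
$$

Inside the subband its distribution function is $F_a=k/\pi$, and

$$
\pi\sigma F_a'=\frac{\sigma^2}{a\sin k}. \tag{12}
$$

The function $F$ is the average of $F_a$ over $k_1$. This average is continuous for the sheet and discrete for the tube.

Every subband contains $\sigma=1$, so the support is an interval $[\sigma_-,3]$. For the sheet $\sigma_-=0$. For the tube $\sigma_->0$, since $3\nmid L_1$. In both cases $F$ is absolutely continuous; for the tube this uses that $L_1$ is odd, which excludes $a=0$. The extreme singular values converge to the ends of the support.

Flakes have the same $F$ as the sheet. Indeed, each normalized trace $N^{-1}\operatorname{Tr}K^m$ converges to its bulk value, and $\|T\|\le3$.

**Verification of (5).** It suffices to prove that $\pi\sigma F'\ge\sin\pi F$ almost everywhere.

For $\sigma<1$, no subband lies entirely below $\sigma$. Since $\sigma^2\ge4a\sin^2(k/2)$, Eq. (12) gives

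$$
\pi\sigma F_a'\ge2\tan(k/2)\ge\pi F_a .
$$

Averaging yields $\pi\sigma F'\ge\pi F\ge\sin\pi F$.

For $\sigma>1$, each subband either contains $\sigma$ or lies below it. Let $P$ be the fraction that contain it, which are those with $a>\sigma-1$. The quantity $a\sin k$ is twice the area of a triangle with sides $1,a,\sigma$, so it is at most $\sigma$. Thus (12) gives $\pi\sigma F'\ge\sigma P$.

If $\sigma\ge2$, then $\cos k\le(a^2-3)/(2a)\le1/4$, so $\pi-k<2$. Consequently $\sin\pi F\le\pi(1-F)\le2P\le\sigma P$.

If $1<\sigma<2$, we show that $\sigma P\ge1$. Put $y=1-P$ and $\ell=1/L_1$, with $\ell=0$ for the sheet. The case $y=0$ is trivial. Otherwise $y\ge2\ell$, and the largest $a$ among the subbands below $\sigma$ is

$$
2\sin\frac{\pi(y-\ell)}2\le\sigma-1<1 .
$$

Hence $y-\ell<1/3$, and concavity of the sine gives $\sigma\ge1+3(y-\ell)$. Therefore

$$
\sigma P\ge\begin{cases}(1+3y/2)(1-y)\ge1,& y\le1/3,\\[2pt] 3(2/3-\ell)^2\ge1,& y>1/3,\end{cases}
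$$

where the second line uses $\ell\le1/13$. This proves (5).

**The geometric mean.** By Jensen's formula, the mean of $\ln\sigma$ over a subband is $\ln\max(a,1)$. This gives $g_\infty=g_*$ for the sheet, and the stated product for the tube. Parts (b) and (c) now follow from Theorem 1.

For (a) we must also check that $g\to g_*$. The product of the singular values at fixed $k_1$ is

$$
\left|(1+e^{ik_1})^{L_2}-(-1)^{L_2}\right|.
$$

Its ratio to $\max(a,1)^{L_2}$ lies between $1-e^{-L_2|\ln a|}$ and 2. Since $3\nmid L_1$, the allowed $k_1$ stay at least $2\pi/(3L_1)$ away from $\pm2\pi/3$. Hence $|\ln a|\ge c/L_1$ with an absolute constant $c>0$. Using $L_2\ge L_1$, we obtain

$$
\ln g=\frac1{L_1}\sum_{k_1}\ln\max(a,1)+O(1/L_2)\longrightarrow\ln g_*.\qquad∎
$$

The condition in (b) depends on the edges. For a benzenoid flake, $|\det T|/J^N$ is the number of Kekulé structures [14]. A rhombus of $L\times L$ hexagons has $\binom{2L}{L}$ of them and $N=L^2+2L$, so $g\to J$. By Theorem 1(c), applied to any subsequence, large rhombi are not saturable for $0<\Gamma_2<0.38J$.

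## V. The electron transfer into sinks

As in [3], let $\eta(t)=1-\operatorname{Tr}\rho(t)$ be the total probability of transfer into the sinks. For the sink (6), the matrix $\tilde{\mathcal H}+i(\Gamma_2/2+g)$ is nilpotent. Therefore every initial state satisfies

$$
1-\eta(t)\le\Pi(t)\,e^{-(\Gamma_2+2g)t}, \tag{13}
$$

where $\Pi$ is a polynomial that depends on the sample. By (3), no sink gives a larger exponent for all initial states.

Suppose instead that $W$ and $\Delta$ are translation invariant. Then (1) splits into the two-level blocks of [3], with parameters that may depend on the wave vector. Applying (3) to the lowest block shows that some state decays at a rate no greater than $\Gamma_2+2\sigma_{\min}$.

For a sheet, this rate is $\Gamma_2+O(J/L_1)$, whereas the rate in (13) tends to $\Gamma_2+2.76J$. For the long $(13,0)$ nanotube with $\Gamma_2=0$, the two rates are $0.272J$ and $2.768J$.

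Equation (13) describes the long-time tail. An electron placed on sublattice B in a singular vector with value $\sigma$ retains an amplitude of at least $e^{-\Gamma_2t/2}-\sigma t$ in that state, for any passive sink. The enhanced rate therefore sets in late for states near a Dirac point. We do not claim that (6) maximizes time-integrated efficiencies. For the average total energy of damped oscillators, the optimal damping is known to act mode by mode [15].

## VI. Conclusion

We determined the maximal smallest resonance width of large graphene sheets over all passive sinks on one sublattice. The maximum is a collective ST at which all $2N$ resonances coalesce. Its height is set by the Kekulé entropy and exceeds $\Gamma_2/2$ by a finite amount, although the closed sheet is gapless. Theorem 1 also applies to oscillators: it gives positive semidefinite damping that attains the geometric-mean bound for large $N$, for any frequency ratio, when the limiting spectrum is bounded away from zero and satisfies (5).

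Several questions remain open. For the gapless sheet the proof needs $\Gamma_2>0$, however small, and the required sample size is not explicit. The sinks we construct are in general nonlocal, and their strength is comparable to the bandwidth. We have not determined the optimum over local sinks or in the presence of noise.
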